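\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}

\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ov{\overline}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cZ{\mathcal{Z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\leb}{leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ins}{int}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[The measure of quadratic Julia-Lavaurs sets]{The measure of quadratic Julia-Lavaurs sets with an arbitrary irrational virtual rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Ch\'eritat proved in \cite{C1} that a quadratic Julia-Lavaurs set has measure zero when it has a virtual Siegel disk of bounded type. We determine here what becomes of this theorem for the other irrational rotation numbers, and we sharpen it for those of bounded type.

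\section{Theorems}

\subsection{In short}

Write $Q_\theta(z)=e^{2\pi i\theta}z+z^2$ and let $J(Q_\theta)$ be its Julia set. Fix an irreducible fraction $p/q$, put $P=Q_{p/q}$, and choose an end $\nu$ of the \'Ecalle-Voronin cylinder of $P$. For an irrational $\omega$, let $L$ be the Julia-Lavaurs set of $P$ whose virtual multiplier at $\nu$ is $e^{2\pi i\omega}$.

\begin{theorem}\label{thm_area}
For every irrational $\omega$,
\[\leb L=0\iff \leb J(Q_\omega)=0.\]
\end{theorem}

The end $\nu$ need not be linearizable, and the answer depends neither on $p/q$ nor on $\nu$. Every result on the measure of the sets $J(Q_\omega)$ thus carries over to Julia-Lavaurs sets. In particular, the theorem of \cite{C1} holds for almost every rotation number, but not for all virtual Siegel disks.

\begin{corollary}
\begin{enumerate}
\item If the entries of the continued fraction of $\omega$ satisfy $\log a_n=O(\sqrt n)$, which is true for almost every $\omega$, then $\leb L=0$.
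\item There exist irrationals $\omega$ such that, for all $p/q$ and $\nu$, there is a virtual Siegel disk at $\nu$ and $\leb L>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $\leb J(Q_\omega)=0$ by Petersen and Zakeri \cite{PZ}. Buff and Ch\'eritat \cite{BC} found $\omega$ such that $Q_\omega$ has a Siegel disk and $\leb J(Q_\omega)>0$. Such an $\omega$ is a Brjuno number \cite{Yo}, so the end $\nu$ is linearizable.
\end{proof}

Under the hypothesis of \cite{C1}, the conclusion can be strengthened.

\begin{theorem}\label{thm_dim}
If $\omega$ has bounded type, then the upper box dimension of $L$, and hence its Hausdorff dimension, is less than $2$.
\end{theorem}

We do not give an arithmetic description of all the $\omega$ with $\leb L=0$. By Theorem~\ref{thm_area}, this is exactly the same problem as for $J(Q_\omega)$.

\subsection{More details}

We keep the notations of \cite{C1}. The filled-in Julia set and the Julia set of $P$ are $K$ and $J$. The extended attracting Fatou coordinate is $\phi_\div:\ins K\to\C$, the translation by $\sigma$ is $T_\sigma$, and the repelling parametrization $\psi_+:\C\to\C$ satisfies $\psi_+\circ T_1=P^q\circ\psi_+$. The Lavaurs map and the horn map are
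\[g_\sigma=\psi_+\circ T_\sigma\circ\phi_\div,\qquad h=T_\sigma\circ\phi_\div\circ\psi_+ .\]
The set $L$ is the boundary of $\bigcup_n g_\sigma^{-n}(\C\setminus K)$. Let $K',J',L'$ be the preimages of $K,J,L$ by $\psi_+$. Then $L'$ is the boundary of $\bigcup_n h^{-n}(\C\setminus K')$, and $\leb L=0$ if and only if $\leb L'=0$.

Complex conjugation exchanges the two ends and changes the signs of $p/q$ and $\omega$. So we may assume that $\nu$ is the upper end. We take $0<\omega<1$, and $\sigma$ such that $h(w)-w\to\omega$ as $\Im w\to+\infty$. As $P$ permutes the petals transitively, we may also assume that $\psi_+$ sends some upper half plane into the component $B_0$ of $\ins K$ that contains the critical point $c_P$. In the coordinate $e^{2\pi iw}$, the map $h$ becomes a map $\wh h$ that fixes $0$ and $\infty$, with multiplier $e^{2\pi i\omega}$ at $0$. Changing $\omega$ only multiplies $\wh h$ by a constant of modulus $1$.

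The following facts are known; see \cite{C1,C2}, and \cite{Do} for $Q_\omega$.
\begin{enumerate}
\item[(F1)] Two points of $\ins K$ have the same grand orbit if and only if their images by $\phi_\div$ agree modulo $\Z$. The maps $T_\sigma\circ\phi_\div$ and $h$ are coverings over the complement of $\sigma+\phi_\div(c_P)+\Z$.
\item[(F2)] The fixed point $\infty$ of $\wh h$ is repelling.
\item[(F3)] $\leb J=0$.
\item[(F4)] If $\omega$ has bounded type, the Siegel disks of $Q_\omega$ and $\wh h$ at $0$ are bounded quasidisks, compactly contained in the domain of the map. Each has exactly one critical point on its boundary, of local degree $2$.
\end{enumerate}
In case (F4), $\wt Z$ denotes the lift to the $w$-plane of the Siegel disk of $\wh h$, and $\wt X$ the complement of the closure of $\wt Z$.

\section{Proof}

For bounded type, $J(Q_\omega)$ has measure zero by Petersen and Lyubich \cite{Pe}, and dimension less than $2$ by McMullen \cite{McM}. These works, like \cite{C1} and \cite{PZ}, use a surgery that is not available for general $\omega$. We rely instead on the uniform bounds of Dudko and Lyubich \cite{DL}. Those bounds have recently given a condition for $\leb J(Q_\omega)>0$ \cite{QQ}, and the nullity of neutral postcritical sets \cite{Lim}.

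Theorem~\ref{thm_area} would be easy if $Q_\omega$ and $\wh h$ were quasiconformally conjugate near their postcritical sets. The closest result is due to Dudko, Lim and Lyubich \cite{DLL}, who construct a quasiconformal Thurston equivalence between renormalizations with the same combinatorics. Our pair $(\Psi,\Phi)$ below is a version of it, which we derive directly from \cite{DL}. They also explain why a quasiconformal conjugacy on a full neighborhood should not be expected. We get around this by conjugating only the orbits that stay close to the postcritical set, with a shadowing argument. This partial conjugacy turns out to be locally quasisymmetric, which is enough. The division of points into types follows \cite{C1}. For Theorem~\ref{thm_dim} we use mean porosity, as Przytycki and Rohde did for Collet-Eckmann maps \cite{PR}.

We write $D(z,r)$ for Euclidean disks, $d$ for hyperbolic distances, $B(z,r)$ for hyperbolic balls, and $\|Db\|$ for the hyperbolic norm of a derivative. The signs $\lesssim$ and $\asymp$ denote inequality and equality up to a multiplicative constant. For a real interval $I$, $D^+(I)$ is the half disk in the upper half plane $\H$ with diameter $I$, $\tp I$ is its summit, and $\C_I=\C\setminus(\R\setminus I)$.

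\subsection{Results that we quote}

For an irrational number $\theta$ with convergents $p_n/q_n$, put $\ell_n=|q_n\theta-p_n|$ and $\ell_{-1}=1$. Recall that $\ell_{n+2}<\ell_n/2$.

\begin{theorem*}[Dudko, Lyubich {\cite[Theorem 1.1]{DL}}]
Let $\theta$ have bounded type and let $Z$ be the Siegel disk of $Q_\theta$. Let $I\subset\partial Z$ be an arc whose internal angles form an interval of length $\ell_n$, and let $3I$ be its union with the two adjacent arcs of the same kind. The curves that join $I$ to $\partial Z\setminus 3I$ in $\wh\C\setminus Z$ have extremal width at most an absolute constant.
\end{theorem*}

For the next statement, write $p/q=[e_0;e_1,\dots,e_m]$ with $m$ even, and let $q'$ be the denominator of the preceding convergent. Put
\[\alpha_n=[e_0;e_1,\dots,e_m,n+1-\omega],\quad P_n=Q_{\alpha_n},\quad \eps_n=q\alpha_n-p>0,\quad k_n=(n+1)q+q'.\]
Then $k_n\alpha_n=\omega\eps_n \bmod 1$.

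\begin{theorem*}[parabolic implosion \cite{Lav,Sh,C3}]
For every $j\in\Z$, $P_n^{k_n+jq}\to g_{\sigma+j}$ locally uniformly on $B_0$. For every compact $S\subset B_0$ and every neighborhood $V$ of $0$, there is an $M$ such that $P_n^j(S)\subset V$ for $M\le j\le k_n-M$ and $n$ large.
\end{theorem*}

\begin{theorem*}[Yoccoz's lemma, see \cite{dFdM}]
Let $I_1,\dots,I_{a+1}$ be consecutive intervals, and suppose that a diffeomorphism with negative Schwarzian derivative on $I=I_1\cup\dots\cup I_a$ sends each $I_j$ to $I_{j+1}$. If $|I_1|,|I_a|\ge s|I|$, then $|I_j|\asymp|I|/\min(j,a+1-j)^2$, with constants that depend only on $s$.
\end{theorem*}

\begin{theorem*}[Semmes \cite{Se}]
A quasisymmetric map from a subset of $\C$ of positive measure to $\C$ has an image of positive measure.
\end{theorem*}

\begin{theorem*}[Koskela, Rohde \cite{KR}]
Let $S\subset\C$ be compact and $C>1$. Call a scale $s$ good at $z$ if $D(z,Cs)\setminus S$ contains a disk of radius $s/C$. Suppose that for all $z\in S$ and $N\ge1$, at least $N/C-C$ of the scales $2^{-1},\dots,2^{-N}$ are good at $z$. Then $S$ has upper box dimension less than $2$.
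\end{theorem*}

We also use Golusin's inequality (see \cite{BM}): for a holomorphic map $b:\H\to\H$,
\begin{equation}\label{eq_gol}
1-\|Db(z)\|\ \ge\ \tfrac12\,e^{-2d(z,z')}\big(1-\|Db(z')\|\big).
\end{equation}
It has two consequences. First, if $b$ is univalent and $\|Db(z)\|$ is close to $1$, then $b^{-1}$ is defined and almost isometric on a large ball around $b(z)$. Second, if $b$ is real on an interval and is not an automorphism, then its Schwarzian derivative $Sb$ is positive there, because $1-\|Db(x+iy)\|=Sb(x)y^2/3+O(y^4)$.

\subsection{Reduction to a main lemma}

Let $f$ be one of the two maps $Q=Q_\omega$ and $\wh h$, and let $f^*$ be the other. Objects attached to $f^*$ carry a star. The map $f$ has no pole in $\C$ and is a covering over $\C\setminus\{0,v\}$, where $v$ is its finite critical value.

A point \emph{escapes} if it tends to $\infty$ under $Q$, or if an iterate of $\wh h$ sends it to the projection of $\C\setminus K'$. Let $J_f$ be the boundary in $\C$ of the set of escaping points. It is forward invariant. Near a point that neither escapes nor lies in $J_f$, all iterates of $f$ are defined, and they form a normal family by Montel's theorem. We must show that $\leb J_f>0$ implies $\leb J_{f^*}>0$.

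Suppose that $Y\ni 0,v$ and $Y^*\ni0,v^*$ are forward invariant continua in $\C$, contained in the domains of $f$ and $f^*$. Suppose also that $\Psi$ is a quasiconformal homeomorphism of $\C$, and $\Phi$ one between neighborhoods of $Y$ and $Y^*$, with
\begin{equation}\label{eq_equiv}
\Psi(Y)=Y^*,\qquad \Phi=\Psi\text{ on }Y,\qquad f^*\circ\Phi=\Psi\circ f.
\end{equation}
Give each component of $\C\setminus Y$ and of $\C\setminus Y^*$ its hyperbolic metric. Inverse branches of $f$ and $f^*$ do not expand these metrics.

A \emph{$\delta$-orbit} is a finite or infinite orbit $(z_j)$ of $f$ with $0<\dist(z_j,Y)<\delta$. Given $\rho$, if $\delta$ is small enough then the balls $B(z_j,\rho)$ are simply connected and close to $Y$. Let $b_j$ be the branch of $f^{-1}$ on $B(z_{j+1},\rho)$ that sends $z_{j+1}$ to $z_j$. Its \emph{twin}
\[b_j^*=\Phi\circ b_j\circ\Psi^{-1}\]
is an inverse branch of $f^*$. Put $b_{m,n}=b_m\circ\dots\circ b_{n-1}$, and define $b^*_{m,n}$ in the same way. It is understood that $\rho$ is large compared with the other constants, and that $\delta$ is chosen afterwards.

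\begin{lemma}[main lemma]\label{lem_main}
There exist $Y,Y^*,\Psi,\Phi$ as above, $R>1$ and $\delta>0$ with the following properties.
\begin{enumerate}
\item $\Psi$ is bi-Lipschitz for $d$, and $d(\Phi z,\Psi z)\le R$ if $0<\dist(z,Y)<\delta$.
\item For every $\delta$-orbit $z_0,\dots,z_N$, the \emph{shadow} $w_N=\Psi(z_N)$, $w_j=b^*_j(w_{j+1})$ is well defined, and $d(w_j,\Psi z_j)\le R$ for all $j$.
\item If moreover $\|Db_{0,N}(z_N)\|\ge1/2$, then $\|Db^*_{0,N}(w_N)\|\ge1/R$.
\end{enumerate}
The same holds with $f,f^*,\Psi,\Phi$ replaced by $f^*,f,\Psi^{-1},\Phi^{-1}$.
\end{lemma}

We postpone the proof to Sections~\ref{sec_half}--\ref{sec_error}, and first deduce Theorem~\ref{thm_area}.

\subsection{Classification of points of $J_f$}

A point of $J_f$ has type $J$ if its orbit leaves the domain of $f$, and type $Y$ if it lands in $Y$. Otherwise it has type $P$ if its orbit tends to $Y$, and type $F$ if it does not.

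\subsection{Types $J$ and $F$}

Points of type $J$ exist only for $\wh h$. They are iterated preimages of the projection of $J'$, and form a null set by (F3).

For type $F$ we use Lyubich's argument \cite{Ly}. By (F2), the orbit of such a point $z$ accumulates at some finite point $x\in J_f\setminus Y$. Take a disk $D(x,2r)$ disjoint from $Y$. Then $D(x,r)$ contains a disk of escaping points. Pull $D(x,2r)$ back univalently along the orbit of $z$, from the times of its visits to $D(x,r/2)$. The inner radii at $z$ of these pull-backs tend to $0$, since otherwise no point close to $z$ would escape. By Koebe's theorem, $z$ is not a density point of $J_f$. So points of type $F$ form a null set.

\subsection{Types $P$ and $Y$}

Take $\delta'$ much smaller than $\delta$. Let $A$ be the set of points of type $P$ whose whole orbit is a $\delta'$-orbit. Every point of type $P$ eventually lands in $A$.

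\begin{lemma}\label{lem_qs}
For $z\in A$ there is a unique sequence $(w_j)_{j\ge0}$ with $w_j=b_j^*(w_{j+1})$ and $d(w_j,\Psi z_j)\le R$. The map $H:z\mapsto w_0$ is locally quasisymmetric on $A$.
\end{lemma}

\begin{proof}
Any limit of the shadows of $z_0,\dots,z_N$ gives such a sequence. Put $w=w_0$. The orbits of $z$ and $w$ play symmetric roles: the branches along the second are the $b_j^*$, and their twins are the $b_j$.

Let $r_n$ be a small constant divided by the norm of $Df^n(z)$, measured from the Euclidean to the hyperbolic metric. By Koebe's theorem, the constant can be chosen so that $D(z,2r_n)\subset b_{0,n}B(z_n,1)$. The sequence $r_n$ is non-increasing, and it tends to $0$ because $z\in J_f$. Define $r_n^*$ in the same way at $w$. By Lemma~\ref{lem_main}(3) and Koebe's theorem, for $m\le n$,
\begin{equation}\label{eq_scales}
r_n\ge r_m/2\ \Rightarrow\ r^*_n\gtrsim r^*_m,\qquad\qquad r^*_n\ge r^*_m/2\ \Rightarrow\ r_n\gtrsim r_m .
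\end{equation}
Hence $r_n^*\to0$, which proves uniqueness.

The map $\Theta_n=b^*_{0,n}\circ\Phi\circ f^n$ is quasiconformal, with the dilatation of $\Phi$, on the pull-back of a large ball around $z_n$. So it is uniformly quasisymmetric on the pull-back of a smaller, but still large, ball. On $b_{0,n+1}B(z_{n+1},1)$ it equals $b^*_{0,n+1}\circ\Psi\circ f^{n+1}$. Therefore
\begin{equation}\label{eq_theta}
\diam\Theta_nD(z,r_n)\asymp r_n^*,\quad \diam\Theta_nD(z,r_{n+1})\asymp r^*_{n+1},\quad |\Theta_n(z)-w|\lesssim r^*_{n+1}.
\end{equation}
For $r_{n+1}<r\le r_n$ put $S(r)=\diam\Theta_nD(z,r)$. Define $S^*$ in the same way from $w$, $r_n^*$ and $\Theta_n^{-1}$, and extend both functions by constants for larger arguments. By \eqref{eq_theta}, they are increasing up to a constant factor.

They are also doubling: $S(2r)\lesssim S(r)$, and likewise for $S^*$. If $r$ and $2r$ lie in the same interval $]r_{n+1},r_n]$, this is the quasisymmetry of $\Theta_n$. If they lie in intervals of indices $n>m$, then $r\le r_n\le r_{m+1}<2r$, and \eqref{eq_scales} and \eqref{eq_theta} give $S(2r)\lesssim r^*_{m+1}\lesssim r_n^*\lesssim S(r)$. Finally, \eqref{eq_theta}, doubling and the quasisymmetry of $\Theta_n$ give
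\begin{equation}\label{eq_inverse}
S^*(S(r))\asymp r\quad(r\le r_0),\qquad S(S^*(r))\asymp r\quad (r\le r_0^*).
\end{equation}

Let $\tilde z\in A$ with $r=|z-\tilde z|\in\,]r_{n+1},r_n]$, and mark its data with a tilde. Its first $n$ branches are those of $z$, so it has the same map $\Theta_n$. Moreover $\tilde r_{n+1}\lesssim r$. Indeed, if $\tilde r_{n+1}>r$ then $z\in D(\tilde z,\tilde r_{n+1})$, and Koebe's theorem gives $\tilde r_{n+1}\asymp r_{n+1}<r$. Applying \eqref{eq_theta} at both points, we get $|w-\tilde w|\lesssim S(|z-\tilde z|)$. By symmetry, $|z-\tilde z|\lesssim S^*(|w-\tilde w|)$ if $|w-\tilde w|\le r_0^*$. With \eqref{eq_inverse}, and since $S\lesssim r_0^*$, we obtain
\[|H(z)-H(\tilde z)|\asymp S(|z-\tilde z|).\]
Now $S(tr)/S(r)$ is bounded in terms of $t$, because $S$ is doubling. It tends to $0$ uniformly with $t$, by \eqref{eq_inverse} and because $S^*$ is doubling. All constants are independent of $z$, so $H$ is locally quasisymmetric.
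\end{proof}

\begin{lemma}\label{lem_julia}
The sets $\Psi(J_f\cap Y)$ and $H(A)$ are contained in $J_{f^*}$.
\end{lemma}

\begin{proof}
Let $w=\Psi(z)$ with $z\in J_f\cap Y$, or $w=H(z)$ with $z\in A$. In both cases the orbit of $w$ tends to $Y^*$. Take escaping points $z^k\to z$, and let $N_k$ be the first time at which the orbit of $z^k$ is at distance at least $\delta'$ from $Y$. Then $N_k\to\infty$, and up to time $N_k$ this orbit is a $\delta$-orbit. Let $w^k$ be the initial point of its shadow.

We claim that $w^k\to w$. In the first case, this is because $d(w^k,\Psi z^k)\le R$ and $\Psi z^k\to w\in Y^*$. In the second, for fixed $n$ and large $k$ the points $z^k$ and $z$ share their first $n$ branches, so that $|w^k-w|\lesssim r_n^*$.

But $(f^*)^{N_k}(w^k)=\Psi(f^{N_k}z^k)$ stays at a definite distance from $Y^*$. So the iterates of $f^*$ are not equicontinuous at $w$.
\end{proof}

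If $\leb J_f>0$, then $J_f\cap Y$ or $A$ has positive measure. Then $\Psi(J_f\cap Y)$ has positive measure by quasiconformality, or $H(A)$ does by Semmes' theorem. By Lemma~\ref{lem_julia}, $\leb J_{f^*}>0$. This proves Theorem~\ref{thm_area}, given the main lemma.

\subsection{Reduction to a half plane}\label{sec_half}

Choose irrationals $\omega_k\to\omega$ of bounded type. We will prove the main lemma for $\omega_k$, with $Y$ and $Y^*$ the closed Siegel disks and with constants independent of $k$, and then pass to the limit. Until the end of Section~\ref{sec_error} we write $\omega$ for $\omega_k$, and \emph{all constants are independent of $k$}. The numbers $\ell_n,p_n,q_n$ refer to $\omega_k$. Note that $\ell_5\gtrsim1$.

Let $Z$ be the Siegel disk of $f$, let $c\in\partial Z$ be the critical point, and put $X=\C\setminus\ov Z$. Let $\Pi:\H\to X$ be a universal covering with deck group generated by $T_1$. It extends to $\R$, and we normalize it by $\Pi(0)=c$. We call $\Im z$ the \emph{height} of $\Pi(z)$. At bounded height, the hyperbolic density of $X$ is comparable to $1/\dist(\cdot,Z)$. As $\Pi$ runs clockwise along $\partial Z$, the map $f|_{\partial Z}$ lifts to a homeomorphism $F$ of $\R$ with
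\[F(\eta(t))=\eta(t-\omega),\]
where $\eta$ is an increasing homeomorphism that fixes $0$ and commutes with $T_1$.

A \emph{branch} is a holomorphic map $b:\H\to\H$ with $f\circ\Pi\circ b=\Pi$. By the covering property, every local inverse of $f$ over $X$ lifts to a branch. Branches are not onto, since $f^{-1}(X)\ne X$. They are univalent. For $\wh h$, this is because they correspond to inverse branches of $h$ on $\wt X$. For $Q$, it is because $b(z+2)=b(z)+1$ and $\Pi b(z+1)\ne\Pi b(z)$.

For $m\in\Z$, let $G_m$ be the branch that extends $F^{-1}:\,]F(m),F(m+1)[\,\to\,]m,m+1[$. On the half disk of center $F(m)$ and radius $1/2$, the map $\Pi$ is injective, and $G_{m-1}$ and $G_m$ give the two distinct inverses of $f$ at $c$. Hence
\begin{equation}\label{eq_disj}
G_{m-1}\text{ and }G_m\text{ have disjoint images on this half disk.}
\end{equation}

A \emph{word} is a composition of maps $G_m$. It is \emph{real} on an interval $I$ if, starting from $I$, each letter is applied on its real interval. By reflection, such a word $G$ is univalent on $\C_I$. By the Schwarz lemma it maps $D^+(I)$ into $D^+(GI)$. By Koebe's theorem, if $I_1\subset I$ and both components of $I\setminus I_1$ have length $\gtrsim|I_1|$, then
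\begin{equation}\label{eq_top}
d\big(G(\tp I_1),\tp G(I_1)\big)\lesssim1.
\end{equation}

\subsection{Real bounds}

Put $\Delta_n(t)=\eta(t+\ell_n)-\eta(t)$.

\begin{lemma}\label{lem_rb}
If $|t-t'|\le\ell_n$, then $\Delta_n(t)\asymp\Delta_n(t')$.
\end{lemma}

\begin{proof}
It is enough to treat $t'=t+\ell_n$ and, as $\ell_5\gtrsim1$, the levels $n\ge5$. For these we will get an absolute constant.

\emph{Case $f=Q$.} Lengths in $\R/\Z$ correspond to the harmonic measure $\mu$ of $\partial Z$ from $\infty$. Since $Q^{-1}(X)\subset X$ and $Q$ is symmetric about $c$, we have $\mu(Q(I))\le2\mu(I)$ for every arc $I$. So an arc that is disjoint from its preimage in $\partial Z$ has measure at most $2/3$. This applies to $3I$ when $I$ has level $n\ge5$. Thus $\mu(\partial Z\setminus 3I)\ge1/3$, and the theorem of Dudko and Lyubich prevents the neighbors of $I$ from having much smaller measure than $I$.

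\emph{Case $f=\wh h$.} Here $\omega$ is fixed, and $n$ denotes the index of the polynomials $P_n$, whose Siegel disks we call $Z_n$. For $\Im t\le0$, let $\Gamma_n(t)$ be the point of $\ov{Z_n}$ with linearizing coordinate $e^{-2\pi i\eps_nt}$, the critical point having coordinate $1$. Write $\Gamma_n=\Pi_n\circ\eta_n$ on $\R$, where $\Pi_n:\H\to\C\setminus\ov{Z_n}$ is a covering as above, rescaled so that $\eta_n$ fixes $0$ and $1$.

The numbers $\eps_n\ell_j$ with $j\ge5$ are lengths of level at least $5$ for $\alpha_n$. By the first case, $\eta_n$ satisfies the lemma at these levels with an absolute constant. As $\omega$ has bounded type, the $\eta_n$ are quasisymmetric on each bounded interval, uniformly in $n$. Extend them to $\H$ by the Beurling-Ahlfors formula, and put $\Gamma_n=\Pi_n\circ\eta_n$ on $\H$. On each bounded disk, $\Gamma_n$ is for large $n$ a quasiconformal embedding, uniformly in $n$. Also $\Gamma_n(0)\to c_P$ and $\Gamma_n(-1)\to P^q(c_P)\ne c_P$. Along a subsequence, $\eta_n$ and $\Gamma_n$ therefore converge to embeddings $\eta_\infty$ and $\Gamma$.

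The maps $P_n^q$ and $P_n^{k_n}$ translate $t\in\R$ by $-1$ and $-\omega$. Since $\psi_+(\partial\wt Z)\subset B_0$, the implosion theorem gives
\[\Gamma(-j-l\omega)=\psi_+\big(j+h^{l-1}(\sigma+\phi_\div(c_P))\big)\qquad(j\in\Z,\ l\ge1).\]
By density, $\Gamma=\psi_+\circ\wt\Pi\circ\eta$ on $\R$, for a suitable lift $\wt\Pi:\H\to\wt X$ of $\Pi$. We note for later use that
\begin{equation}\label{eq_crit}
c_P\in\psi_+(\partial\wt Z).
\end{equation}

The first $k_n$ iterates of $\Gamma_n([0,2])$ cover $\partial Z_n$. By the second part of the implosion theorem, $\partial Z_n$ accumulates only on $0$ and on the $q$ curves $P^j\Gamma(\R)$, $0\le j<q$. Their $2q$ ends tend to $0$ along the $2q$ different axes. Let $V=D^+([M-10,M+10])$, with $M$ a large integer. The set $V'=\psi_+\wt\Pi(V)$ is close to $0$ and lies in a thin sector around a repelling axis, within a petal where $\psi_+$ is invertible. So it misses these curves. By orientation, it lies in $\Gamma(\H)$ near the image of the diameter of $V$. Hence every compact subset of $V'$ is outside $\ov{Z_n}$ for large $n$.

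The positive harmonic functions $\Im\Pi_n^{-1}\circ\psi_+\circ\wt\Pi$ thus converge on $V$. Near the diameter, their limit is the imaginary part of the conformal map $\eta_\infty\circ\Gamma^{-1}\circ\psi_+\circ\wt\Pi$, whose boundary values are $\eta_\infty\circ\eta^{-1}$. By the boundary Harnack inequality, the derivative of $\eta_\infty\circ\eta^{-1}$ on $[M-5,M+5]$ is constant up to an absolute factor. So the bounds pass from $\eta_\infty$ to $\eta$, which commutes with $T_1$.
\end{proof}

Let $\cC_n=\{j\omega:0\le j<q_n\}+\Z$. Its gaps have length $\ell_{n-1}$ or $\ell_{n-1}+\ell_n$. The return map $E_n=F^{q_n}+p_n$ translates $t$ by $\pm\ell_n$, and its critical points form the set $\eta(\cC_n)$.

\begin{lemma}\label{lem_rg}
For $n\ge0$, $\ \Delta_n(t)\asymp\Delta_{n-1}(t)\,\big(1+\dist(t,\cC_n)/\ell_n\big)^{-2}$.
\end{lemma}

\begin{proof}
Between its critical points, $E_n$ is the inverse of a real word, up to a translation. So it has negative Schwarzian derivative there. By Yoccoz's lemma and Lemma~\ref{lem_rb}, it is enough to show that for $s\in\cC_n$ the length $r=\Delta_n(s)$ is comparable to $r'=\Delta_{n-1}(s)$.

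Suppose that $\Lambda=\log(r'/r)$ is large, and let $o=E_n\eta(s)$. On each side of $o$ there is an interval of length $\asymp r'$ on which $E_n^{-1}$ is a real word $G_\pm$. These two words differ by a single letter, at the step where the orbit of $o$ passes through an integer. The letters applied before this one are real across $o$. By Koebe's theorem and \eqref{eq_disj}, there is a half disk $V$ with center $o$ and radius $r''\asymp r'$ such that $G_+(V)\cap G_-(V)=\varnothing$.

Let $I_\pm$ be the interval from $E_n\eta(s\pm\ell_n)$ to $o\pm e^{-\pi}r''$. Consider the curves in $V$ that go from $I_+$ to the part of $\partial V$ outside the right radius. The metric $|dz|/|z-o|$, cut off at a radius $\asymp r$, shows that their extremal length is at least $\pi/(\Lambda+O(1))$. The same holds for $I_-$. A curve in $\H$ from $G_+(I_+)$ to $G_-(I_-)$ contains the image of one curve of each family. By the series law, these curves have extremal length at least $2\pi/(\Lambda+O(1))$.

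On the other hand, $E_n$ only shifts $t$ by $\ell_n$. By Lemma~\ref{lem_rb}, the intervals $G_\pm(I_\pm)$ therefore extend from distance $\lesssim r$ to distance $\gtrsim r'$ from $\eta(s)$. Using half circles, we see that the same extremal length is at most $\pi/(\Lambda-O(1))$. Hence $\Lambda=O(1)$.
\end{proof}

The next corollary is proved as for critical circle maps (compare \cite{dFdM}).

\begin{corollary}\label{cor_qs}
The maps $\chi=\eta^*\circ\eta^{-1}$ and $F$ are uniformly quasisymmetric.
\end{corollary}

\begin{proof}
Let $u_n(t)=\Delta_n^*(t)/\Delta_n(t)$. By the two lemmas, $u_n(t')\asymp u_{n-1}(t)$ for $|t-t'|\le\ell_{n-1}$. Summing over subintervals of length $\ell_n$, we get $|\eta^*I|/|\eta I|\asymp u_n(t)$ for every interval $I$ with endpoint $t$ and $\ell_n\le|I|\le\ell_{n-1}$. By Lemma~\ref{lem_rb}, the ratios $\Delta_{n+2}(t)/\Delta_n(t)$ are bounded away from $1$. So two adjacent intervals with $|\eta I|=|\eta I'|\le1$ have levels $n$ that differ by a bounded amount. It follows that $|\eta^*I|\asymp|\eta^*I'|$. Longer intervals are handled by periodicity.

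The Hausdorff distance from $\cC_n$ to $\cC_n+\omega$ is at most $\ell_n$. So $t\mapsto\eta(t-\omega)$ satisfies both lemmas, and the same proof applies to $F$.
\end{proof}

\subsection{Definition of $\Psi$ and $\Phi$}

The Beurling-Ahlfors extension of $\chi$ to $\H$ commutes with $T_1$. It is uniformly quasiconformal and uniformly bi-Lipschitz for $d$ \cite{Ah}. We call it $\Psi$. It sends $\tp I$ within bounded distance of $\tp\chi(I)$, for every interval $I$. It descends to a map $X\to X^*$, which we complete by the conformal conjugacy $Z\to Z^*$ that sends $c$ to $c^*$. Quasicircles are removable, so we get a uniformly quasiconformal homeomorphism of $\C$, still called $\Psi$. It fixes $0$ and sends $v$ to $v^*$, so it stays in a compact family.

To a word $G$ we associate the word $G^*$ with the same indices. If $G$ is real on $I$, then $G^*$ is real on $\chi(I)$, and $G^*\circ\chi=\chi\circ G$ on $I$. For a small $\tau>0$, define the triangles
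\[C_m=\{x+iy:\ m<x<m+1,\ 0<y<\tau\dist(x,\Z)\}.\]

\begin{lemma}\label{lem_tools}
\begin{enumerate}
\item If $G$ is real on $I$, and $I$ is seen from $z$ under an angle $\gtrsim1$, then $d(G^*\Psi z,\Psi Gz)\lesssim1$.
\item If $\tau$ is small, then $C_m\subset G_m\big(D^+([F(m),F(m+1)])\big)$.
\item For every $M$ there is a $\kappa>0$ such that $\|Db(z)\|\le1-\kappa$ whenever $b$ is a branch and $b(z)$ is within distance $M$ of $\Z+i\,]0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $I_1$ well inside $I$ with $d(z,\tp I_1)\lesssim1$, and apply \eqref{eq_top} to $G$ and to $G^*$. Point (2) follows from Koebe's theorem and the quasisymmetry of $F$.

For (3), put $a_+(y)=G_0(F(0)+iy)$ and $a_-(y)=G_{-1}(F(0)+iy)$, where $0<y\le1/4$. These points are distinct by \eqref{eq_disj}. By \eqref{eq_top} and the quasisymmetry of $F$, both are within bounded distance of $iF^{-1}(F(0)+y)$. Fix a small constant $y_1$. Up to an integer translation, $b(z)$ is within distance $M+O(1)$ of such a pair with $y\le y_1$. If $\|Db(z)\|$ were very close to $1$, then $b^{-1}$ would be defined and $2$-Lipschitz on a ball containing the pair. It would send the pair to two distinct points of $F(0)+iy+\Z$. For small $y_1$, these are too far apart.
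\end{proof}

In the rest of this section $f=Q$ and $f^*=\wh h$. Let $0'$ be the preimage of $0$ by $Q$ other than $0$.

\begin{lemma}\label{lem_height}
The height of $0'$ is bounded below.
\end{lemma}

\begin{proof}
The points $\Pi a_\pm(y)$ are symmetric about $c$ and at bounded hyperbolic distance from each other. So $r(y)=|\Pi a_+(y)-c|$ is comparable to $\dist(\Pi a_+(y),Z)$. Project the geodesic $[a_+(y),a_-(y)]$ by $\Pi$, and close it up with its symmetric image. This loop has diameter $\lesssim r(y)$, and odd winding number about $c$. When $y'/y$ is less than a small constant, the points $a_\pm(y')$ are lower than the geodesic, so $\Pi a_+(y')$ is not on the loop. It tends to $c$ as $y'\to0$, so it is enclosed by the loop. Therefore $r(y')\lesssim r(y)$ for all $y'\le y$.

It follows that a fixed bounded region contains $\gtrsim\log(1/y)$ disjoint hyperbolic unit balls, each of area $\gtrsim r(y)^2$. So $r(y)\to0$ uniformly as $y\to0$.

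By Lemma~\ref{lem_tools}(2), $0'\notin\Pi(C_0)$. If its height were small, it would then be within bounded distance of some $\Pi a_+(y)$ with $y$ small. This would give $1/2=|0'-c|\lesssim r(y)$, which is false.
\end{proof}

Thus, for a constant $y_0>0$, the Jordan domain $N=\ov Z\cup\Pi(\{\Im z<y_0\})$ omits $0'$. By Beurling's estimate, $N$ contains a Euclidean neighborhood of $\ov Z$ of definite size. The map $\Psi\circ Q$ sends $N\setminus\{0,c\}$ to $\C\setminus\{0,v^*\}$, over which $\wh h$ is a covering. Its lift that equals $\Psi$ on $Z$ has no monodromy around $0$. It has none around $c$ either, since $c$ and $c^*$ both have local degree $2$. We get a locally injective, uniformly quasiregular map $\Phi:N\to\C$ with $\wh h\circ\Phi=\Psi\circ Q$, and $\Phi=\Psi$ on $\ov Z$.

Restore the index $k$ for a moment, and pass to a subsequence such that $\Psi_k$ converges and $\ov{Z_k}$ has a Hausdorff limit $Y$. Away from $0$ and $c_k$, the map $\Phi_k$ omits $0$, $\infty$ and $c_k^*=\Psi_k(c_k)$. By Montel's theorem and the maximum principle, we may assume that $\Phi_k$ converges near $Y$. The limit agrees with $\lim\Psi_k$ on $Y$, and it is locally injective by Hurwitz's theorem. Hence it is injective near $Y$.

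\emph{These limits are the data of the main lemma.} They satisfy \eqref{eq_equiv}, with $Y^*=\lim\ov{Z_k^*}$. Indeed, for large $k$ the maps $\Phi_k$ are injective on a fixed neighborhood of $Y$, and their images contain a fixed neighborhood of $Y^*$, which thus lies in the domain of $\wh h$.

Now drop $k$ again. For $\tau<y_0$, uniqueness of lifts gives, in the half plane coordinates,
\begin{equation}\label{eq_phi}
\Phi=G_m^*\circ\Psi\circ G_m^{-1}\quad\text{on }C_m.
\end{equation}
So $d(\Phi z,\Psi z)\lesssim1$ on these triangles, by Lemma~\ref{lem_tools}. Every $z\in X$ close to $Z$ is within bounded distance of a triangle, and $\Phi$ maps a large ball around $z$ quasiconformally into $X^*$. Hence there are constants $\delta_0$ and $R_0$ such that
\begin{equation}\label{eq_step}
d(\Phi z,\Psi z)\le R_0\quad\text{ if }\ 0<\dist(z,Z)<\delta_0 .
\end{equation}
Over these points, we lift $\Phi$ to $\H$ by choosing the lift nearest to $\Psi$. After decreasing $\tau$ and $\delta_0$ and increasing $R_0$, the relations \eqref{eq_phi} and \eqref{eq_step} hold for the inverse maps too, at points $\delta_0$-close to $Z^*$. From now on, $f$ and $f^*$ play symmetric roles again.

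\subsection{Proof of Lemma~\ref{lem_main}}

Point (1) is already proved. Lift a $\delta$-orbit to points $z_j\in\H$. The $b_j$ and $b_j^*$ then become branches, defined on all of $\H$, and $b_j^*\circ\Psi=\Phi\circ b_j$ on $B(z_{j+1},\rho)$. Define the \emph{error}
\[e_n(\zeta)=d\big(b^*_{0,n}\Psi\zeta,\ \Psi b_{0,n}\zeta\big).\]
The next lemma is proved in Section~\ref{sec_error}.

\begin{lemma}\label{lem_error}
For every $\theta>0$ there is a $C(\theta)$ such that every $\delta_0$-orbit with $\|Db_{0,n}(z_n)\|\ge\theta$ satisfies $e_n(z_n)\le C(\theta)$.
\end{lemma}

Let $\Lambda$ be the bi-Lipschitz constant of $\Psi$, and put
\[m_n(\zeta)=\max\big(\|Db_{0,n}(\zeta)\|,\|Db^*_{0,n}(\Psi\zeta)\|\big).\]
Along a path, $e_n$ varies with speed at most $2\Lambda m_n$. Apply Lemma~\ref{lem_error} to $f$ or to $f^*$, and enlarge $C(\theta)$. We find that
\[m_n(\zeta)\ge\theta\ \Rightarrow\ e_n(\zeta)\le C(\theta)\]
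for all $\zeta$ within any prescribed distance of $z_n$, provided that $\delta$ is small enough. Choose $\theta=1/(6\Lambda^2)$, then $R=2(C(\theta)+R_0)$, and then $\delta$.

We prove (2) by induction on $N$. We may assume that $d(w_j,\Psi z_j)\le R$ for $j\ge1$. For such $j$, the geodesic $\gamma_j$ from $z_j$ to $\Psi^{-1}w_j$ has length at most $\Lambda R$. Let $n\in[1,N]$ be the largest index such that $m_n\ge\theta$ somewhere on $\gamma_n$, and let $n=0$ if there is none. Following $\gamma_n$ up to the first such point, we get
\[e_n(z_n)\le C(\theta)+2\Lambda^2\theta R.\]
This is also true if $n=0$. If $n=N$, the left side is $d(w_0,\Psi z_0)$ and we are done. Otherwise $m_{n+1}<\theta$ on $\gamma_{n+1}$, so $w_0$ is within $\Lambda^2\theta R$ of the point
\[b^*_{0,n+1}\Psi z_{n+1}=b^*_{0,n}\Phi z_n.\]
By \eqref{eq_step}, this point is within $R_0$ of $b^*_{0,n}\Psi z_n$. Altogether,
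\[d(w_0,\Psi z_0)\le C(\theta)+R_0+3\Lambda^2\theta R=R .\]

For (3), fix a small $\kappa$. Cut the orbit into a bounded number of pieces, each of which is a single step or has contraction factor at least $1-\kappa$. By (2) and Koebe's theorem, it suffices to show that the twin of each piece maps a ball of bounded radius, centered at the image by $\Psi$ of the final point of the piece, onto a set of definite diameter. For a single step this follows from $b^*=\Phi\circ b\circ\Psi^{-1}$. For a piece of the other kind, take a second point at a large fixed distance $M$ from the final point. If $\kappa$ is small, the two pull-backs are at least $M/2$ apart, and both errors are at most $C(1/2)$. So the images by the twin are at least $M/(2\Lambda)-2C(1/2)\ge1$ apart. This proves (3), after enlarging $R$.

Finally let $k\to\infty$. A finite $\delta$-orbit of the limit map is a limit of $\delta$-orbits. The hyperbolic metrics converge on $\C\setminus Y$ and $\C\setminus Y^*$, by Carath\'eodory's kernel theorem, and the branches and their twins converge too. So (1), (2) and (3) pass to the limit.\qed

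\subsection{Almost parabolic returns}

Let $[s,s']$ be a gap of $\cC_n$ such that $a=(s'-s)/\ell_n$ is large, and let $E=E_n$. After reflecting both half planes if necessary, $E$ moves points to the right. Let $G$ be the inverse of $E$ that is real on $I=E\eta(]s,s'[)$; up to a translation, it is a word of length $q_n$. Rescale so that $\eta([s,s'])$ has length $1$.

By Lemma~\ref{lem_rg}, $E(x)-x\asymp(x-x_0)^2+a^{-2}$, where $x_0=\eta(\frac{s+s'}2)$ is at a definite distance from both ends. By Koebe's theorem, $E=G^{-1}$ is holomorphic on a disk of definite radius around $x_0$, with values in the disk of diameter $I$. As $a\to\infty$, every limit of $E(z)-z$ has a double zero at $x_0$. So after a real translation,
\[E(z)=z+(z^2+\eps^2)u(z),\qquad \eps\asymp1/a,\qquad |u|\asymp1\ \text{ on } D(0,2r),\]
for a small constant $r$. Define
\[W(z)=\frac a{2\pi i}\log\frac{z-i\eps}{z+i\eps}\ \in\C/a\Z ,\qquad \langle W\rangle=\dist(W,a\Z).\]
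This is an isomorphism from $\H\setminus\{i\eps\}$ to $\H/a\Z$. Where $0\le\Im W\le10a$,
\begin{equation}\label{eq_W}
(|z|+\eps)^2\asymp|z^2+\eps^2|\asymp\langle W\rangle^{-2},\qquad \Im z\asymp\Im W/\langle W\rangle^2 .
\end{equation}

\begin{lemma}\label{lem_fjord}
There is a map $U$, equal to $W$ followed by a $2$-bi-Lipschitz homeomorphism of $\C/a\Z$ that preserves imaginary parts and fixes $0$, such that:
\begin{enumerate}
\item if $z,\dots,E^l(z)$ lie in $\{|z|\le r,\ 0\le\Im W\le10a\}$, then $U(E^lz)=U(z)+l+O(1+l/a)$;
\item $U(\eta(t))=(t-s)/\ell_n+O(1)$ for $t\in[s,s']$.
\end{enumerate}
Moreover, $1-\|DG(z)\|\gtrsim(\Im z)^2$ for $z\in\H$ with $|z|\le1$.
\end{lemma}

\begin{proof}
We use the classical approximate Fatou coordinate. Let $\lambda=\log E'(i\eps)=2i\eps u(0)+O(\eps^2)$, and write $2\pi i/\lambda=T+iS$. Then $T\asymp a$ and $S=O(1)$. Consider the form
\[\varpi=\frac{dz}{\lambda(z-i\eps)}+\frac{dz}{\bar\lambda(z+i\eps)}=\frac{T\eps+Sz}{\pi(z^2+\eps^2)}\,dz=\frac Ta\,dW+\frac S{2\pi}\,d\log(z^2+\eps^2).\]
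Its integral from $z$ to $E(z)$ is
\[\lambda^{-1}\log\big(1+(z+i\eps)u\big)+\bar\lambda^{-1}\log\big(1+(z-i\eps)u\big).\]
This function is holomorphic on $\ov{D(0,r)}$ and equals $1$ at $\pm i\eps$. It is bounded on $|z|=r$, by the second expression of $\varpi$. By the maximum principle, it is $1+O(|z^2+\eps^2|)$.

A real orbit goes from $-r$ to $r$ in $a+O(1)$ steps, and along it the sum of the errors is bounded. Since $\int_{-r}^r\varpi=T+O(1)$, we get $T=a+O(1)$.

For an orbit as in (1), each step therefore increases $W$ by $1+O(|z|+\eps)$, which is close to $1$. By \eqref{eq_W}, the sum of the $|z^2+\eps^2|$ along the orbit is then $O(1+l/a)$. The change in $\arg(z^2+\eps^2)$, and the effect of replacing $T/a$ by $1$, are also $O(1+l/a)$. Using \eqref{eq_W} again, we obtain (1) for
\[U=W-\frac S\pi\log\big(1+\langle W\rangle/C\big),\]
where $C$ is a constant larger than $|S|$. Point (2) follows from (1) for real orbits.

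For the last claim, let $\zeta=\tp\eta([s+3\ell_n,s+4\ell_n])$. By Lemma~\ref{lem_rg}, $d(\zeta,i)\lesssim1$. By \eqref{eq_top}, one of the letters of $G$ sends the current image of $\zeta$ within bounded distance of $\tp\eta([m+2\ell_n,m+3\ell_n])$, for some $m\in\Z$. So $1-\|DG(\zeta)\|\gtrsim1$ by Lemma~\ref{lem_tools}(3). Now apply \eqref{eq_gol}.
\end{proof}

Do the same for $f^*$, with the same gap, and put $\Xi=(U^*)^{-1}\circ U$. This is a uniformly quasiconformal homeomorphism of $\H$ that fixes $\infty$. We claim that, for a large constant $M$,
\begin{equation}\label{eq_xi}
d(\Xi z,\Psi z)\lesssim1\quad\text{ if }\ M/2\le\Im W(z)\le2a .
\end{equation}
Indeed, write $z=\tp I_1$. By \eqref{eq_W}, $I_1$ is close to $0$ and $U(I_1)$ has length $\gtrsim M$. By Lemma~\ref{lem_fjord}(2), the intervals $(\eta^*)^{-1}\Xi(I_1)$ and $(\eta^*)^{-1}\chi(I_1)$ have length $\gtrsim M\ell_n$, and their endpoints differ by $O(\ell_n)$. By Lemma~\ref{lem_rb}, $\Xi(I_1)$ and $\chi(I_1)$ thus overlap and have comparable lengths. This gives \eqref{eq_xi}.

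\subsection{Proof of Lemma~\ref{lem_error}}\label{sec_error}

Let the orbit be $z_0,\dots,z_N$. We will choose a small $\beta$, then a large $M$, then a small $\kappa$.

\emph{Reductions.} Branches do not expand, so the error of an orbit is at most the sum of the errors of its pieces. Single steps are handled by \eqref{eq_step}. By cutting the orbit into a number of pieces bounded in terms of $\theta$, we may therefore assume that $\|Db_{0,N}(z_N)\|\ge1-\kappa$.

By Lemma~\ref{lem_tools}(3), a large ball around each $z_j$ with $j<N$ is then contained in one triangle $C_{m_j}$. For a suitable choice of the lifts, $b_j=G_{m_j}$, and $b_j^*=G^*_{m_j}$ by \eqref{eq_phi}. By \eqref{eq_gol}, we are free to move $z_0$ by a bounded amount. The word stays the same, $\kappa$ is multiplied by a constant, and the error changes by a bounded amount.

We will use the following remark twice. Suppose that a word $G$ is real on $I$, and that $z_0=G(\zeta)$ with $\zeta\in D^+(I)$. Then the orbit of $z_0$ follows $G$, letter by letter, until one of them ends. Indeed, the image of $\zeta$ after each letter $G_m$ lies in $D^+([m,m+1])$, and $C_m$ is the only triangle that meets this half disk.

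\emph{Regular points.} Call $z_0$ regular if it is within bounded distance of $\tp\eta([t-\ell_n,t+\ell_n])$ for some $t$ and $n$. The bound may depend on $M$. In this case, let $l\ge0$ be the first time at which $F^l\eta(]t-2\ell_n,t+2\ell_n[)$ contains an integer. On that interval $F^{-l}$ is a real word $G$. Let $\zeta=\tp F^l\eta([t-\ell_n,t+\ell_n])$. By \eqref{eq_top} we may assume that $z_0=G(\zeta)$.

The point $\zeta$ is within bounded distance of $\Z+i\,]0,1]$. By Lemma~\ref{lem_tools}(3), this forces $N\le l$ when $\kappa$ is small. So $b_{0,N}$ is real on $F^N\eta(]t-2\ell_n,t+2\ell_n[)$. By \eqref{eq_top}, this interval is seen from $z_N$ under a definite angle. The error is then bounded, by Lemma~\ref{lem_tools}(1).

\emph{The other points.} Write $z_0=\eta(t)+iy$ with $\Delta_n(t)\le y<\Delta_{n-1}(t)$. Use the notations and the coordinate of the previous section, for the gap of $\cC_n$ that contains $t$. If $a\le M^2$, then $z_0$ is regular. If $a>M^2$ and $\Im W(z_0)\le M$, then $z_0=x+iy$ satisfies
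\[x^2+\eps^2\lesssim y\lesssim M(x^2+y^2+\eps^2),\]
by \eqref{eq_W}. So $y$ is comparable, with constants that depend on $M$, to $1$ or to $E(x)-x$. Again $z_0$ is regular. The same holds for every point with $M/2\le\Im W\le M$.

There remains the case $y_*=\Im W(z_0)\ge M$. After moving $z_0$ by a bounded amount, we may assume that $y_*\le a$. Let $l$ be the largest integer such that $lq_n\le N$, $l\le\beta ay_*$, and $\Im W(E^jz_0)\ge M$ for $j<l$. By the remark, the first $lq_n$ letters form $G^l$, and $z_{jq_n}=E^jz_0$ for $j\le l$, up to integer translations. By Lemma~\ref{lem_fjord}(1), $\Im W(E^jz_0)$ stays in $[y_*/2,2y_*]$ if $\beta$ is small and $M$ is large.

Each turn around the cylinder $\C/a\Z$ takes about $a$ steps. Among them there are $\gtrsim y_*$ steps with $\langle W\rangle\lesssim y_*$, and hence with $\Im z\gtrsim1/y_*$. By the last claim of Lemma~\ref{lem_fjord},
\[\kappa\gtrsim\sum_{j=1}^l(\Im E^jz_0)^2\gtrsim\frac{l/a-O(1)}{y_*}.\]
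For large $M$ and small $\kappa$ this gives $l+1\le\beta ay_*$. So $l$ is determined by one of the two other conditions.

Pull back $\Xi(E^lz_0)$ by $G^*$, $l$ times. By induction and Lemma~\ref{lem_fjord}(1), $\Im W^*$ stays in $[y_*/4,4y_*]$. The final point $w$ satisfies $U^*(w)=U(z_0)+O(1+\beta y_*)$, so $d(w,\Xi z_0)\lesssim1$. By \eqref{eq_xi}, the error of the first $lq_n$ steps is bounded.

Consider now the remaining steps. If $\Im W(E^lz_0)<M$, they start at a regular point, and this case is done. Otherwise there are fewer than $q_n$ of them, and by the remark they form a part of the word $G$. This part is real on an interval whose half disk contains $z_N$, so Lemma~\ref{lem_tools}(1) applies. This proves Lemma~\ref{lem_error}, and completes the proof of Theorem~\ref{thm_area}.\qed

\subsection{Proof of Theorem~\ref{thm_dim}}

Now $\omega$ has bounded type, and constants may depend on it. We cannot look for holes in $L$ at all scales as in \cite{McM}, because $L'$ is almost doubly periodic near the repelling end. We will show that the scales lost there are paid for in advance.

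Put $\phi=T_\sigma\circ\phi_\div$, let $\iota$ be the symmetry about $c_P$, and set
\[O=(\C\setminus K)\cup\phi^{-1}(\wt Z),\qquad \cZ=\{0\}\cup\bigcup_{0\le j<q}P^j\psi_+(\wt Z\cup\partial\wt Z).\]
The open set $O$ misses $L$ and is completely invariant by $P$. By (F1), $\ov O$ is the union of $\ov{\C\setminus K}$ and of the iterated preimages of the continuum $\cZ$. As $h$ is injective on the closure of $\wt Z$, so is $\psi_+$, and therefore $P$ is injective on $\cZ$. With \eqref{eq_crit}, this gives $\cZ\cap\iota\cZ=\{c_P\}$. In particular $\iota\cZ$ misses the closure of the postcritical set of $P$.

\begin{lemma}\label{lem_fat}
\begin{enumerate}
\item Every disk $D(x,r)$ with $x\in\ov O$ and $r\le1$ contains a disk in $O$ of radius $\gtrsim r$.
\item For $z\in\ins K$, $\ \dist(z,J)\lesssim(1+|\Im\phi(z)|)^{-1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quasidisk $\wt Z$ has this property at all scales, and the property is locally preserved by non-constant holomorphic maps. This settles the points of $\cZ$ away from $0$. Near $0$, the Fatou coordinates have bounded distortion on disks of radius $\asymp|x|$ around $x$, which settles $r\lesssim|x|$. For larger $r$, move $x$ within $\cZ$ to a point of modulus $\asymp r$. By symmetry, (1) holds on $\iota\cZ$ too.

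Next let $x\in J$, and let $V$ be a small disk around $0$. By symmetry we may assume that $x\notin V$. At the times $n$ when $x_n=P^n(x)\notin V$, a disk of fixed size around $x_n$ pulls back univalently. It contains a definite disk of $\C\setminus K$. This gives (1) at the scales comparable to $s_n=1/|(P^n)'(x)|$. If there are infinitely many such times, then $s_n\to0$ along them.

Let $n<m$ be two consecutive such times, far apart, and let $d_0=|x_n-\iota(0)|$. In repelling Fatou coordinates $J$ has bounded imaginary part. So
\[s_m/s_n\asymp d_0^{q+1}\gtrsim\dist(x_n,\iota\cZ).\]
The holes along $\iota\cZ$ then provide all the scales between $s_m$ and $s_n$. If there is a last such time $n$, then $x_n=\iota(0)$, and they provide all the scales below $s_n$.

Now let $P^n(x)\in\iota\cZ$, and define $s_n$ as before. Koebe's theorem gives (1) for $r\lesssim s_n$. Continuing the inverse branch along $\iota\cZ$ up to $\iota(0)$, through a bounded number of disks, shows that $\dist(x,J)\lesssim s_n$. So the larger scales reduce to the case of $J$. Finally, if $x\notin K$, then $D(x,r/2)$ lies in $O$ or meets $J$.

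(2) Let $y=|\Im\phi(z)|$ be large, and let $n$ be the first time from which the orbit of $z$ stays in $V$. On points whose orbit stays in $V$, $|\Im\phi(\zeta)|\lesssim|\zeta|^{-q}$. So $|P^n(z)|\lesssim y^{-1/q}$. If $n>0$, then $P^{n-1}(z)$ is within $O(y^{-1/q})$ of $\iota(0)\in J$. On a fixed disk around $\iota(0)$, all inverse branches of the iterates of $P$ are univalent with bounded derivative. The claim follows.
\end{proof}

By periodicity, both statements carry over to $O'=\psi_+^{-1}(O)$, $J'$ and $h$, at points of bounded imaginary part. Note that $\C\setminus\ov O=\phi^{-1}(\wt X)$ and $\C\setminus\ov{O'}=h^{-1}(\wt X)$.

Let $z\in L$. If $z\in\ov O$, then all scales are good at $z$. Otherwise let $z_n=h^n(\phi(z))$. As long as $z_n\in\wt X$, the inverse branch of $h^n\circ\phi$ that sends $z_n$ to $z$ is univalent on $\wt X$, by (F1). Let $R_n$ be the conformal radius at $z$ of its image. Put $R_n=0$ if $z_n$ is undefined or not in $\wt X$. The images are nested, so $R_n$ decreases. It tends to $0$, because $z\in L$. Since $R_0\asymp\dist(z,\ov O)$, the scales between $R_0$ and $1$ are good.

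Fix a large $y_0$, and call $n$ \emph{deep} if $\Im z_n<-y_0$. If $n$ is not deep and $R_n>0$, we claim that all scales in $[R_{n+1},R_n]$ are good. By Lemma~8 of \cite{C1}, transported by the quasiconformal conjugacy with the model of that paper, $z_n$ is within bounded hyperbolic distance in $\wt X$ of a ball of definite radius that misses $L'$. This gives the scales comparable to $R_n$. The other scales come from Lemma~\ref{lem_fat}(1) and Koebe's theorem, since
\begin{equation}\label{eq_ratio}
R_{n+1}/R_n\asymp\dist(z_n,\ov{O'})/\dist(z_n,\wt Z).
\end{equation}

Let $n+1,\dots,m-1$ be a maximal run of deep indices, and let $y=|\Im z_{n+1}|$. By (F2), in the deep region $h$ is exponentially close to a translation with positive imaginary part. So the run is finite, and $R_m/R_{n+1}\asymp1/y$. If $y$ is bounded, the scales in $[R_m,R_{n+1}]$ are comparable to $R_m$, and hence good. If $y$ is large, Lemma~\ref{lem_fat}(2) puts $z_n$ within $O(y^{-1/q})$ of $J'$, which is at positive distance from $\wt Z$. By \eqref{eq_ratio}, $R_{n+1}/R_n\lesssim y^{-1/q}$. This also holds for $n=-1$, with $R_{-1}=1$. Therefore
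\[\log(R_{n+1}/R_m)\le2q\log(R_n/R_{n+1}).\]
On the logarithmic scale, each interval of possibly bad scales is thus immediately preceded by an interval of good scales that is at least $1/(2q)$ times as long. The theorem of Koskela and Rohde applies to $L$.\qed

\begin{thebibliography}{dFdM}

\bibitem[Ah]{Ah} L.~Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem[BM]{BM} A.~Beardon, D.~Minda, \emph{A multi-point Schwarz-Pick lemma}, J. Anal. Math. 92 (2004).

\bibitem[BC]{BC} X.~Buff, A.~Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. 176 (2012).

\bibitem[C1]{C1} A.~Ch\'eritat, \emph{The measure of quadratic Julia-Lavaurs sets with a bounded type virtual Siegel disk is zero}, arXiv:math/0409384.

\bibitem[C2]{C2} A.~Ch\'eritat, \emph{Ghys-like models providing trick for a class of simple maps}, arXiv:math/0410003.

\bibitem[C3]{C3} A.~Ch\'eritat, \emph{Semi-continuity of Siegel disks under parabolic implosion}, arXiv:math/0507250.

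\bibitem[dFdM]{dFdM} E.~de Faria, W.~de Melo, \emph{Rigidity of critical circle mappings I}, J. Eur. Math. Soc. 1 (1999).

\bibitem[Do]{Do} A.~Douady, \emph{Disques de Siegel et anneaux de Herman}, Ast\'erisque 152--153 (1987).

\bibitem[DL]{DL} D.~Dudko, M.~Lyubich, \emph{Uniform a priori bounds for neutral renormalization}, arXiv:2210.09280.

\bibitem[DLL]{DLL} D.~Dudko, W.~R.~Lim, M.~Lyubich, \emph{Rigidity of the attractor of neutral renormalization}, arXiv:2609.37383.

\bibitem[KR]{KR} P.~Koskela, S.~Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997).

\bibitem[Lav]{Lav} P.~Lavaurs, \emph{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}, thesis, Orsay, 1989.

\bibitem[Lim]{Lim} W.~R.~Lim, \emph{Lebesgue measure of the postcritical set of neutral quadratic polynomials}, arXiv:2609.35563.

\bibitem[Ly]{Ly} M.~Lyubich, \emph{On typical behavior of the trajectories of a rational mapping of the sphere}, Soviet Math. Dokl. 27 (1983).

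\bibitem[McM]{McM} C.~McMullen, \emph{Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. 180 (1998).

\bibitem[Pe]{Pe} C.~Petersen, \emph{Local connectivity of some Julia sets containing a circle with an irrational rotation}, Acta Math. 177 (1996).

\bibitem[PZ]{PZ} C.~Petersen, S.~Zakeri, \emph{On the Julia set of a typical quadratic polynomial with a Siegel disk}, Ann. of Math. 159 (2004).

\bibitem[PR]{PR} F.~Przytycki, S.~Rohde, \emph{Porosity of Collet-Eckmann Julia sets}, Fund. Math. 155 (1998).

\bibitem[QQ]{QQ} J.~Qiao, H.~Qu, \emph{Arithmetic conditions for Julia sets to have positive area}, arXiv:2608.24316.

\bibitem[Se]{Se} S.~Semmes, \emph{Quasisymmetry, measure and a question of Heinonen}, Rev. Mat. Iberoamericana 12 (1996).

\bibitem[Sh]{Sh} M.~Shishikura, \emph{Bifurcation of parabolic fixed points}, in: The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. 274, 2000.

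\bibitem[Yo]{Yo} J.-C.~Yoccoz, \emph{Petits diviseurs en dimension 1}, Ast\'erisque 231 (1995).

\end{thebibliography}

\end{document}
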